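\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Diff}[1]{\mathrm{Diff}^{#1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\gr}{graph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A dense orbit proof of periodic data rigidity]{A dense orbit proof of
  periodic data rigidity for dominated diffeomorphism-valued cocycles}
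\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Backes and Kocsard showed that two dominated H\"older cocycles of
  diffeomorphisms over a hyperbolic homeomorphism are cohomologous as soon as
  they agree on periodic orbits. We give a short proof of their theorem. The
  transfer map is defined along a dense orbit, and one application of the
  closing lemma shows that its graph varies H\"older continuously in the
  Hausdorff distance.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $f$ be a homeomorphism of a compact metric space $M$ and let $G$ be a
topological group. By a \emph{$G$-cocycle} over $f$ one means a continuous map
$\alpha\colon\Z\times M\to G$ with
$\alpha^{(m+n)}(x)=\alpha^{(m)}(f^nx)\,\alpha^{(n)}(x)$ for all $m,n$ and $x$.
A \emph{transfer map} between two cocycles $\alpha$ and $\beta$ is a continuous
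solution $P$ of
\begin{equation}
  \label{eq:cohom}
  \alpha^{(n)}(x)=P(f^nx)\,\beta^{(n)}(x)\,P(x)^{-1},
  \quad\forall n\in\Z,\ \forall x\in M,
\end{equation}
and the cocycles are called \emph{cohomologous} if there is one. When $f$ is
hyperbolic and the cocycles are H\"older, one hopes to deduce this from the
\emph{periodic orbit condition}
\begin{equation}
  \label{eq:POC}\tag{POC}
  \alpha^{(n)}(p)=\beta^{(n)}(p),\quad\forall n\in\Z,\ \forall p\in\Fix(f^n).
\end{equation}

The case of trivial $\beta$ was settled by Liv\v sic \cite{Liv71,Liv72} for
groups with a complete bi-invariant distance, by Kalinin \cite{Kal11} for
matrices, and by Avila, Kocsard and Liu \cite{AKL18} for diffeomorphisms. Liv\v
sic's method is very direct. The equation determines $P$ along a dense orbit,
and the closing lemma shows that $P$ is uniformly continuous there.

For non-Abelian $G$ the general problem does not reduce to that case. It was
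solved by Parry \cite{Par99} for compact groups, by Schmidt \cite{Sch99} under
bounded distortion, by Backes \cite{Bac15} and Sadovskaya \cite{Sad15} for fiber
bunched linear cocycles, and by Backes and Kocsard \cite{BK} for dominated
cocycles of diffeomorphisms. More recently, Cantarino and Freijo \cite{CF25}
treated Lipschitz homeomorphisms of compact groups, and Sadovskaya \cite{Sad26}
treated cocycles of diffeomorphisms whose periodic data are only conjugate.

The proofs in \cite{Bac15,Sad15,BK,CF25,Sad26} share a scheme which has its
roots in the work of Parry and Schmidt. Holonomies give two candidates for $P$,
on the stable and on the unstable set of a fixed point. A closing argument shows
that the candidates agree at homoclinic points. Their common value is proved to
be H\"older and is extended from the homoclinic set to $M$. Finally, since $f$
may have no fixed point, a further argument is needed to descend from a power of
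$f$ to $f$ itself.

The purpose of this note is to show that, for the theorem of \cite{BK}, this
scheme can be replaced by Liv\v sic's own method. We take \emph{any} point $x_0$
with dense forward orbit and put
\begin{equation}
  \label{eq:formula}
  P(f^nx_0)=\alpha^{(n)}(x_0)\circ\beta^{(n)}(x_0)^{-1}.
\end{equation}
There are no homoclinic points, no pair of candidates to compare, and no passage
to a power of $f$. Holonomies serve only to show that the solution is smooth.

Section~\ref{sec:prelim} collects definitions and standard estimates.
Section~\ref{sec:sets} contains the main argument, which solves the equation
among compact subsets of a product. After constructing the holonomies in
Section~\ref{sec:holonomies}, we show in Section~\ref{sec:transfer} that these
sets are graphs of diffeomorphisms. Section~\ref{sec:regularity} deals with
smoothness over an Anosov base.

\subsection{Main result}
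\label{sec:main}

We prove the following statement, whose terms are defined in \S\ref{sec:prelim}.

\begin{theorem}[Backes--Kocsard]
  \label{thm:main}
  Let $f$ be a Lipschitz transitive hyperbolic homeomorphism of a compact metric
  space $(M,d)$, let $N$ be a compact smooth manifold and let $r\geq3$. Suppose
  that $\alpha,\beta\colon\Z\times M\to\Diff r(N)$ are $(2r-1)$-dominated
  $\nu$-H\"older cocycles over $f$ which satisfy \eqref{eq:POC}. Then
  \eqref{eq:cohom} has a solution $P\colon M\to\Diff{r-1}(N)$ which is
  $\nu$-H\"older for the distance $d_{r-2}$.

  If in addition $f$ is a $C^{r-1}$ Anosov diffeomorphism and the cocycles are
  $C^{r-1}$, then $P$ is $C^{r-1-\eta}$ for every small $\eta>0$.
\end{theorem}

In the last assertion $d$ is a Riemannian distance, and the smoothness of
$\alpha$, $\beta$ and $P$ is that of the maps $M\times N\to N$ induced by
$\alpha^{(1)}$, $\beta^{(1)}$ and $P$. Theorem~1.1 of \cite{BK} asserts H\"older
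continuity for $d_{r-4}$, and follows because $d_{r-4}\leq d_{r-2}$. These
distances are infinite between non-isotopic maps; see Remark~\ref{rem:global}.

Two observations make \eqref{eq:formula} work. The first is to measure the
distance between two values of $P$ by the Hausdorff distance between their
\emph{graphs}. The two cocycles then become a single cocycle on a complete
metric space, and no a priori bound on the derivatives of $P$ is needed. The
second is that the H\"older inequality between two given times of an orbit is a
closed condition on the initial point $x_0$. So we may assume that $x_0$ is
periodic, and run around its orbit many times in both directions before applying
the closing lemma. This leaves $x_0$ near the middle of the segment to be
closed, where the shadowing error is small enough for domination to absorb it.

The other ingredients are known. Comparing the two halves of a long closed orbit
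is also the heart of the homoclinic argument. The holonomies of
\S\ref{sec:holonomies} are those of \cite[Proposition~3.1]{BK}, which builds on
\cite{Via08,LW10}. The fact that H\"older solutions respect holonomies is used
in \cite{BK,Sad15}, a finite net is used to bound $P$ in \cite{Sad26}, and the
final appeal to Journ\'e's theorem follows \cite{NT98,BK}. We include proofs of
what we need. Beyond calculus, we quote only the stable manifold theorem and
Journ\'e's theorem, and only for the assertion on Anosov diffeomorphisms.

\section{Preliminaries and notation}
\label{sec:prelim}

The letter $C$ stands for a constant which may change from line to line. It
never depends on the points or on the number of iterates under consideration.

\subsection{Hyperbolic homeomorphisms}

Write $W^s_\eps(x)$ for the set of $y\in M$ with $d(f^nx,f^ny)\leq\eps$ for all
$n\geq0$, and $W^u_\eps(x)$ for the corresponding set with $n\leq0$.

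\begin{definition}[\cite{AV10,BK}]
  The homeomorphism $f$ is \emph{hyperbolic} if there are $C_1,\eps,\tau>0$ and
  $\lambda\in(0,1)$ such that, for all $x\in M$ and $n\geq0$:
  \begin{itemize}
  \item[(h1)] $d(f^ny,f^nz)\leq C_1\lambda^nd(y,z)$ for $y,z\in W^s_\eps(x)$;
  \item[(h2)] $d(f^{-n}y,f^{-n}z)\leq C_1\lambda^nd(y,z)$ for
    $y,z\in W^u_\eps(x)$;
  \item[(h3)] for $d(x,y)\leq\tau$, the set $W^s_\eps(x)\cap W^u_\eps(y)$ is a
    single point $[x,y]$, which is continuous in $(x,y)$.
  \end{itemize}
  It is \emph{transitive} if some point has a dense forward orbit.
\end{definition}

The next lemma is classical, and (b) is the Anosov closing lemma. We give a
proof because the usual reference \cite[\S6.4]{KH95} deals with diffeomorphisms.

\begin{lemma}
  \label{lem:base}
  Let $f$ be as in Theorem~\ref{thm:main}. After reducing $\tau$, the following
  hold.
  \begin{itemize}
  \item[(a)] If $d(x,y)\leq\tau$, then $d(x,[x,y])+d([x,y],y)\leq Cd(x,y)$.
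  \item[(b)] There is $m_0$ such that, if $m\geq m_0$ and
    $\delta=d(y,f^my)\leq\tau$, then some $q\in\Fix(f^m)$ satisfies
    $d(f^ky,f^kq)\leq C\delta\lambda^{\min\{k,m-k\}}$ for $0\leq k\leq m$.
  \item[(c)] Periodic points are dense in $M$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) Fix $k$ with $C_1\lambda^k\leq1/2$ and let $w=[x,y]$. If $\tau$ is small,
  then $f^kw\in W^u_\eps(f^ky)$, by uniform continuity of the bracket. Hence
  \[
    d(w,y)\leq\tfrac12d(f^kw,f^ky)
    \leq\tfrac14d(w,x)+\tfrac12\operatorname{Lip}(f^k)\,d(x,y),
  \]
  and we conclude using $d(w,x)\leq d(w,y)+d(x,y)$.

  (b) Let $w=[y,f^my]$ and $l=\lfloor m/2\rfloor$. By (a), for $0\leq k\leq m$,
  \[
    d(f^kw,f^ky)\leq C\delta\lambda^k,\qquad
    d(f^{k-m}w,f^ky)\leq C\delta\lambda^{m-k}.
  \]
  So $d(f^{l-m}w,f^lw)\leq C\delta\lambda^{m/2}$, and for large $m$ we can
  define $y'=f^{-l}\big([f^{l-m}w,f^lw]\big)$. By (a) again, $f^ky'$ lies within
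  $C\delta\lambda^{m/2}$ of $f^kw$ for $0\leq k\leq l$, and of $f^{k-m}w$ for
  $l\leq k\leq m$. Therefore, if $m_0$ is large,
  \[
    d(f^ky,f^ky')\leq C\delta\lambda^{\min\{k,m-k\}},\qquad
    d(y',f^my')\leq C\delta\lambda^{m/2}\leq\delta/2.
  \]
  Iterating $y\mapsto y'$ produces a Cauchy sequence, whose limit is the point
  $q$.

  (c) If $x_0$ has a dense forward orbit, then so does each $f^nx_0$. Thus $x_0$
  is recurrent, and by (b) it is a limit of periodic points. So are its
  iterates.
\end{proof}

\subsection{Diffeomorphism groups and their distances}

Fix a Riemannian metric on $N$ and a smooth embedding $N\subset\R^e$, so that
maps into $N$ can be subtracted. Let $Y$ be a compact Riemannian manifold,
possibly with boundary; until \S\ref{sec:regularity} we only need $Y=N$. For
$u\colon Y\to\R^e$ put $\abs u_j=\sup\norm{\nabla^ju}$ and
$\norm u_k=\max_{0\leq j\leq k}\abs u_j$. A subset of $\Diff k(N)$ is
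\emph{bounded} if $\norm{g}_k$ and $\norm{g^{-1}}_k$ are bounded on it.

\begin{lemma}
  \label{lem:comp}
  Let $k\geq1$ and $\rho>1$.
  \begin{itemize}
  \item[(a)] If $g,h\colon Y\to N$ range over a $C^k$-bounded set, then for
    $u\colon N\to\R^e$,
    \[
      \norm{u\circ g}_k\leq C\norm u_k,\qquad
      \norm{u\circ g-u\circ h}_k\leq C\norm u_{k+1}\norm{g-h}_k.
    \]
  \item[(b)] If $g_1,\dots,g_n\colon Y\to Y$ range over a $C^k$-bounded set and
    $\norm{Dg_i}\leq\rho$, then for $u\colon Y\to\R^e$,
    \[
      \norm{u\circ g_1\circ\dots\circ g_n}_k\leq C\rho^{kn}\norm u_k.
    \]
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) The first inequality is the chain rule. For the second, extend $u$ to
  $\R^e$ using a tubular neighborhood and a cutoff, and differentiate
  $u\circ g-u\circ h=\int_0^1Du(h+t(g-h))\,(g-h)\,dt$.

  (b) The chain rule gives
  $\abs{u\circ g_i}_j\leq\rho^j\abs u_j+C\sum_{l<j}\abs u_l$. So each
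  composition multiplies the vector $(\abs u_0,\dots,\abs u_k)$ at most by a
  fixed nonnegative triangular matrix with diagonal $1,\rho,\dots,\rho^k$. Its
  eigenvalues are distinct, so its $n$-th power has norm $O(\rho^{kn})$.
\end{proof}

Theorem~\ref{thm:main} refers to the distances of \cite{LW10,BK}. For a
piecewise $C^1$ path $(p_t)_{t\in[0,1]}$ in $\Diff k(N)$, let
\[
  l_k(p)=\max_{0\leq j\leq k}\,\max_{\xi\in N}\int_0^1
  \Big\|\frac d{dt}D^j_\xi p_t\Big\|\,dt,
\]
the derivatives being computed in the exponential charts centered at $\xi$ and
$p_t(\xi)$. Then $d_k(g,h)$ is the infimum of $\max\{l_k(p),l_k(p^{-1})\}$ over
all paths from $g$ to $h$. The following comparison lets us work with norms
instead.

\begin{lemma}
  \label{lem:dist}
  Let $k\geq1$. On a bounded subset of $\Diff k(N)$ we have
  $\norm{g^{\pm1}-h^{\pm1}}_k\leq Cd_k(g,h)$. On a bounded subset of
  $\Diff{k+1}(N)$ we have $d_k(g,h)\leq C\norm{g-h}_k$ whenever the right side
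  is small enough.
\end{lemma}

\begin{proof}
  Up to a factor $k+1$, the number $l_k(p)$ is the largest length of the curves
  of $k$-jets $t\mapsto j^k_\xi p_t$, for a continuous Finsler metric on the
  space of jets. On compact sets this metric is comparable to the one given by
  the embedding, and a short curve starting in a given compact set stays in a
  slightly larger one. This proves the first claim when $d_k(g,h)$ is small, and
  otherwise the claim is trivial.

  For the second, take $p_t=\pi\circ((1-t)g+th)$, where $\pi$ retracts a tubular
  neighborhood smoothly onto $N$. These maps are $C^1$-close to $g$, so they
  form a bounded subset of $\Diff{k+1}(N)$. Both $\partial_tp_t$ and
  $\partial_t(p_t^{-1})=-D(p_t^{-1})\,(\partial_tp_t\circ p_t^{-1})$ then have
  $C^k$ norm at most $C\norm{g-h}_k$.
\end{proof}

\subsection{H\"older cocycles and domination}

A cocycle $\alpha\colon\Z\times M\to\Diff r(N)$ is \emph{$\nu$-H\"older} if
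$d_r(\alpha^{(1)}(x),\alpha^{(1)}(y))\leq Cd(x,y)^\nu$. It is
\emph{$t$-dominated} if $\rho(\alpha)^t\lambda^\nu<1$, where $\rho(\alpha)$ is
the maximum of the norms $\norm{D_\xi(\alpha^{(1)}(x)^{\pm1})}$ over $x\in M$
and $\xi\in N$.

From now on $f$, $\alpha$ and $\beta$ are as in Theorem~\ref{thm:main}. We put
$\theta=\lambda^\nu$ and fix
\[
  \rho>\max\{1,\rho(\alpha),\rho(\beta)\}\quad\text{with}\quad
  \rho^{2r-1}\theta<1.
\]
Since $M$ is compact, the maps $\alpha^{(1)}(x)$ form a bounded subset of
$\Diff r(N)$. By Lemma~\ref{lem:dist},
\begin{equation}
  \label{eq:holder}
  \norm{\alpha^{(1)}(x)^{\pm1}-\alpha^{(1)}(y)^{\pm1}}_r\leq Cd(x,y)^\nu,
\end{equation}
and the same is true of $\beta$. We also fix a point $x_0$ with dense forward
orbit.

\section{Constructing an Invariant Family of Sets}
\label{sec:sets}

In this section domination is used only through the inequality $\rho\theta<1$.

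Give $N$ its Riemannian distance truncated at $1$, and $N\times N$ the maximum
distance. The nonempty compact subsets of $N\times N$, with the Hausdorff
distance $d_H$, form a complete metric space $\K$ of diameter at most $1$. The
cocycle
\[
  A^{(n)}(x)=\beta^{(n)}(x)\times\alpha^{(n)}(x)
\]
acts on $N\times N$, hence on $\K$, and for every homeomorphism $g$ of $N$,
\begin{equation}
  \label{eq:graph}
  A^{(n)}(x)\gr(g)=\gr\big(\alpha^{(n)}(x)\circ g\circ\beta^{(n)}(x)^{-1}\big).
\end{equation}
Let $\Delta=\gr(\Id)$ be the diagonal. Condition \eqref{eq:POC} says that
$A^{(n)}(p)\Delta=\Delta$ whenever $f^np=p$. By the cocycle relation,
\begin{equation}
  \label{eq:period}
  A^{(i+n)}(p)\Delta=A^{(i)}(p)\Delta,
  \quad\forall i,n\in\Z,\ \forall p\in\Fix(f^n).
\end{equation}

\begin{proposition}
  \label{pro:sets}
  There is a $\nu$-H\"older map $\Gamma\colon M\to\K$ such that
  $\Gamma(x_0)=\Delta$ and $\Gamma(f^nx)=A^{(n)}(x)\Gamma(x)$ for all $n\in\Z$
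  and $x\in M$.
\end{proposition}

By \eqref{eq:holder} and the choice of $\rho$, any $K,L\in\K$ satisfy
\[
  d_H\big(A^{(1)}(x)^{\pm1}K,\,A^{(1)}(y)^{\pm1}L\big)
  \leq\rho\,d_H(K,L)+Cd(x,y)^\nu.
\]
Iterating, we see that $A^{(n)}(x)^{\pm1}$ is $\rho^{\abs n}$-Lipschitz on $\K$,
and that for every $n\in\Z$,
\begin{equation}
  \label{eq:telescope}
  d_H\big(A^{(n)}(x)\Delta,\,A^{(n)}(y)\Delta\big)
  \leq C\sum_k\rho^{\abs{n-k}}\,d(f^kx,f^ky)^\nu,
\end{equation}
where $k$ runs over the integers from $0$ to $n$. The main step of the paper is
the following

\begin{lemma}
  \label{lem:key}
  There is $C>0$ such that, for all $p\in M$ and $i,j\in\Z$,
  \[
    d_H\big(A^{(i)}(p)\Delta,\,A^{(j)}(p)\Delta\big)\leq C\,d(f^ip,f^jp)^\nu.
  \]
\end{lemma}

\begin{proof}
  For fixed $i$ and $j$ both sides are continuous in $p$, so by
  Lemma~\ref{lem:base}(c) we may assume that $p$ is periodic. Since $d_H\leq1$,
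  we may also assume that $\delta=d(f^ip,f^jp)\leq\tau$.

  Let $n$ be a large multiple of the period of $p$, and put $a=i-n<0$ and
  $b=j+n>0$. The orbit segment $f^ap,\dots,f^bp$ starts at $f^ip$ and ends at
  $f^jp$. Closing it by Lemma~\ref{lem:base}(b), we obtain $q\in\Fix(f^{b-a})$
  with
  \[
    d(f^kp,f^kq)^\nu\leq C\delta^\nu\big(\theta^{k-a}+\theta^{b-k}\big),
    \quad a\leq k\leq b.
  \]
  Applying \eqref{eq:period} to $p$ and to $q$ gives
  \[
    A^{(i)}(p)\Delta=A^{(a)}(p)\Delta,\qquad
    A^{(a)}(q)\Delta=A^{(b)}(q)\Delta,\qquad
    A^{(b)}(p)\Delta=A^{(j)}(p)\Delta.
  \]
  So it is enough to compare $p$ with $q$ at the times $a$ and $b$. By
  \eqref{eq:telescope},
  \begin{align*}
    d_H\big(A^{(a)}(p)\Delta,A^{(a)}(q)\Delta\big)
    &\leq C\delta^\nu\sum_{k=a}^0\rho^{k-a}\big(\theta^{k-a}+\theta^{b-k}\big)
      \leq C\delta^\nu\Big(\frac1{1-\rho\theta}
      +\frac{\rho^{-a}\theta^{b}}{1-\theta}\Big),\\
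    d_H\big(A^{(b)}(p)\Delta,A^{(b)}(q)\Delta\big)
    &\leq C\delta^\nu\sum_{k=0}^b\rho^{b-k}\big(\theta^{k-a}+\theta^{b-k}\big)
      \leq C\delta^\nu\Big(\frac1{1-\rho\theta}
      +\frac{\rho^{b}\theta^{-a}}{1-\theta}\Big).
  \end{align*}
  The terms $\rho^{-a}\theta^b=\rho^{-i}\theta^j(\rho\theta)^n$ and
  $\rho^b\theta^{-a}=\rho^j\theta^{-i}(\rho\theta)^n$ tend to $0$ as
  $n\to\infty$. The lemma follows, with a constant independent of $p$, $i$ and
  $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:sets}]
  Put $\Gamma(f^nx_0)=A^{(n)}(x_0)\Delta$. By Lemma~\ref{lem:key}, this is well
  defined and $\nu$-H\"older on the orbit of $x_0$. As $\K$ is complete, it
  extends to a $\nu$-H\"older map on $M$. The invariance holds on the orbit of
  $x_0$, and therefore everywhere by continuity.
\end{proof}

\section{Constructing Invariant Holonomies}
\label{sec:holonomies}

It remains to see that the sets $\Gamma(x)$ are graphs of diffeomorphisms. For
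this we move them from point to point by holonomies. Below, $\sigma\in\{s,u\}$,
and limits are taken as $n\to+\infty$ if $\sigma=s$ and as $n\to-\infty$ if
$\sigma=u$.

\begin{proposition}
  \label{pro:hol}
  For $y\in W^\sigma_\eps(x)$, the limit
  $H^{\sigma,\alpha}_{yx}=\lim\alpha^{(n)}(x)^{-1}\circ\alpha^{(n)}(y)$ exists
  in the $C^{r-1}$ norm. It is a $C^{r-1}$ diffeomorphism with inverse
  $H^{\sigma,\alpha}_{xy}$, and
  \[
    \norm{H^{\sigma,\alpha}_{yx}-\Id}_{r-1}\leq Cd(x,y)^\nu.
  \]
  The same holds for $\beta$, and
  \begin{equation}
    \label{eq:inv}
    \Gamma(y)=\big(H^{\sigma,\beta}_{xy}\times H^{\sigma,\alpha}_{xy}\big)
    \Gamma(x).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\sigma=s$. Write $a_n=\alpha^{(1)}(f^nx)$, $b_n=\alpha^{(1)}(f^ny)$ and
  $u_n=\alpha^{(n+1)}(x)^{-1}$. The maps
  $\gamma_n=\alpha^{(n)}(x)^{-1}\circ\alpha^{(n)}(y)$ satisfy $\gamma_0=\Id$ and
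  \begin{equation}
    \label{eq:diff}
    \gamma_{n+1}-\gamma_n
    =(u_n\circ b_n-u_n\circ a_n)\circ b_{n-1}\circ\dots\circ b_0.
  \end{equation}
  Lemma~\ref{lem:comp}(b) gives $\norm{u_n}_r\leq C\rho^{rn}$. Hence, by both
  parts of that lemma, \eqref{eq:holder} and (h1),
  \begin{equation}
    \label{eq:cauchy}
    \norm{\gamma_{n+1}-\gamma_n}_{r-1}
    \leq C\rho^{(r-1)n}\norm{u_n}_r\norm{b_n-a_n}_{r-1}
    \leq C(\rho^{2r-1}\theta)^nd(x,y)^\nu.
  \end{equation}
  Summing over $n$ proves the convergence and the estimate. Exchanging $x$ and
  $y$ replaces $\gamma_n$ by $\gamma_n^{-1}$, so the two limits are inverse to
  each other.

  Next, since $\Gamma$ is invariant and $\nu$-H\"older,
  \[
    d_H\big(\Gamma(y),\,A^{(n)}(y)^{-1}A^{(n)}(x)\Gamma(x)\big)
    \leq\rho^nd_H\big(\Gamma(f^ny),\Gamma(f^nx)\big)\leq C(\rho\theta)^n\to0,
  \]
  which proves \eqref{eq:inv}. For $\sigma=u$ the argument is the same in
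  negative time, with $a_n=\alpha^{(1)}(f^{-n-1}x)^{-1}$ and
  $b_n=\alpha^{(1)}(f^{-n-1}y)^{-1}$.
\end{proof}

\section{Constructing the Transfer Map}
\label{sec:transfer}

We can now prove the first part of Theorem~\ref{thm:main}. Given $x,y\in M$ with
$d(x,y)\leq\tau$, let $w=[x,y]$ and
\[
  g=H^{u,\alpha}_{wy}\circ H^{s,\alpha}_{xw},\qquad
  h=H^{u,\beta}_{wy}\circ H^{s,\beta}_{xw}.
\]
By Proposition~\ref{pro:hol} and Lemmas~\ref{lem:base}(a) and
\ref{lem:comp}(a),
\begin{equation}
  \label{eq:gh}
  \Gamma(y)=(h\times g)\,\Gamma(x),\qquad
  \norm{g^{\pm1}-\Id}_{r-1}+\norm{h^{\pm1}-\Id}_{r-1}\leq Cd(x,y)^\nu.
\end{equation}

Choose a finite $\tau$-dense subset of the orbit of $x_0$. At each of its points
$\Gamma$ is the graph of the $C^r$ diffeomorphism \eqref{eq:formula}. It follows
from \eqref{eq:gh} that \emph{every} $\Gamma(y)$ is the graph of some
$P(y)\in\Diff{r-1}(N)$, and that $P(M)$ is bounded in $\Diff{r-1}(N)$. In view
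of \eqref{eq:graph}, the invariance of $\Gamma$ is exactly
equation~\eqref{eq:cohom}.

For any $x,y$ with $d(x,y)\leq\tau$, the identity in \eqref{eq:gh} now reads
$P(y)=g\circ P(x)\circ h^{-1}$. Thus
\[
  P(y)-P(x)=(g-\Id)\circ P(x)\circ h^{-1}+\big(P(x)\circ h^{-1}-P(x)\big),
\]
and Lemma~\ref{lem:comp}(a) yields $\norm{P(y)-P(x)}_{r-2}\leq Cd(x,y)^\nu$. By
Lemma~\ref{lem:dist},
\begin{equation}
  \label{eq:Pholder}
  d_{r-2}\big(P(x),P(y)\big)\leq Cd(x,y)^\nu
\end{equation}
whenever $d(x,y)$ is below a fixed threshold. So $P$ is $\nu$-H\"older.

\begin{remark}
  \label{rem:global}
  Suppose that $\alpha$ and $\beta$ take values in the identity component of
  $\Diff r(N)$, as is implicit in the estimates of \cite{BK}. Then the maps
  \eqref{eq:formula} are at finite distance from $\Id$. Using a finite net in
  the orbit of $x_0$, we see that $P(M)$ has finite $d_{r-2}$-diameter, so
  \eqref{eq:Pholder} holds for \emph{all} $x,y\in M$. In general the H\"older
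  inequality can only be required of nearby points. For example, if $M$ is one
  orbit of period two, $\alpha^{(1)}$ is a constant reflection of the circle and
  $\beta$ is trivial, then the two values of any transfer map are not isotopic.
\end{remark}

\section{Improving Regularity}
\label{sec:regularity}

Assume finally that $f$ is a $C^{r-1}$ Anosov diffeomorphism and that the
cocycles are $C^{r-1}$. We use Journ\'e's theorem in the following form.

\begin{theorem}[Journ\'e \cite{Jou88}]
  \label{thm:journe}
  Consider two transverse continuous foliations of a compact manifold, with
  uniformly $C^k$ leaves of complementary dimensions, where $k\geq2$. If the
  restrictions of a continuous function to the local leaves of both foliations
  are uniformly bounded in $C^k$, then the function is $C^{k-\eta}$ for every
  $\eta\in(0,1)$.
\end{theorem}

By the stable manifold theorem \cite[Chapter~6]{KH95}, the stable and unstable
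foliations of $f$ are continuous, transverse, and have uniformly $C^{r-1}$
leaves. So the local stable leaf through $x$ has a parametrization
$\phi\colon E\to W^s_\eps(x)$ by a closed Euclidean ball $E$, with $C^{r-1}$
bounds independent of $x$. The derivatives of $f^n\circ\phi$ of orders
$1\leq l\leq r-1$ are $O(\lambda^n)$. For $l=1$ this is (h1). For $l>1$, the
chain rule along the leaves and induction on $l$ give
$D^l(f^{n+1}\circ\phi)=Df\cdot D^l(f^n\circ\phi)+O(\lambda^{2n})$, and the bound
follows by summing over $n$.

\begin{lemma}
  \label{lem:param}
  The maps $(t,\xi)\mapsto H^{s,\alpha}_{\phi(t)x}(\xi)$ and
  $(t,\xi)\mapsto H^{s,\alpha}_{x\phi(t)}(\xi)$ are $C^{r-1}$ on $E\times N$,
  with norms bounded independently of $x$. The same holds for $\beta$ and for
  unstable leaves.
\end{lemma}

\begin{proof}
  We repeat the computation of Proposition~\ref{pro:hol} with $y=\phi(t)$,
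  regarding $a_n$, $b_n$ and $\gamma_n$ as maps of $(t,\xi)\in Y=E\times N$. We
  still have
  \[
    \norm{b_n-a_n}_{r-1}\leq C\theta^n.
  \]
  Indeed, the derivatives in $\xi$ alone are controlled by \eqref{eq:holder}. A
  derivative involving $t$ annihilates $a_n$, and each of its terms for $b_n$
  contains a derivative of $f^n\circ\phi$. It is therefore $O(\lambda^n)$, and
  $\lambda\leq\theta$ when $\nu\leq1$. When $\nu>1$ the map $\alpha^{(1)}$ is
  locally constant on $M$, and these derivatives vanish.

  Consequently the maps $\hat b_n(t,\xi)=(t,b_n(t,\xi))$ are bounded in
  $C^{r-1}$. Since $\rho>\max\{1,\rho(\alpha)\}$, they satisfy
  $\norm{D\hat b_n}\leq\rho$ for all $n\geq n_0$, with $n_0$ independent of $x$.
  Identity \eqref{eq:diff} becomes
  \[
    \gamma_{n+1}-\gamma_n
    =(u_n\circ b_n-u_n\circ a_n)\circ\hat b_{n-1}\circ\dots\circ\hat b_0.
  \]
  The first $n_0$ maps $\hat b_n$ only affect the constant, so as in
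  \eqref{eq:cauchy}, Lemma~\ref{lem:comp} gives
  $\norm{\gamma_{n+1}-\gamma_n}_{r-1}\leq C(\rho^{2r-1}\theta)^n$ on $Y$. This
  proves the claim for the first map. The second is its inverse in the variable
  $\xi$, and has bounded $\xi$-derivative by Proposition~\ref{pro:hol}, so the
  inverse function theorem applies. For unstable leaves we use $f^{-1}$ and the
  map $(x,\xi)\mapsto\alpha^{(1)}(x)^{-1}(\xi)$, which is also $C^{r-1}$.
\end{proof}

By \eqref{eq:inv}, for $y\in W^\sigma_\eps(x)$ we have
\[
  P(y)=H^{\sigma,\alpha}_{xy}\circ P(x)\circ H^{\sigma,\beta}_{yx},
\]
and $P(M)$ is bounded in $\Diff{r-1}(N)$. Lemma~\ref{lem:param} then shows that
$(y,\xi)\mapsto P(y)(\xi)$ is uniformly $C^{r-1}$ along the local leaves of the
two transverse foliations of $M\times N$ whose leaves are $W^s(x)\times N$ and
$W^u(x)\times\{\xi\}$. By Theorem~\ref{thm:journe}, this map is $C^{r-1-\eta}$
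for every $\eta\in(0,1)$. The proof of Theorem~\ref{thm:main} is complete.

\end{document}
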